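# A Rigorous Triviality Bound for Axion Electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the renormalized axion-photon coupling of four-dimensional axion electrodynamics obeys $g_{\rm R}<N/\Lambda$ in a family of gauge-invariant, reflection-positive lattice regularizations with cutoff $\Lambda$. A bound of this form was previously inferred from a truncated renormalization group (RG) flow. Our derivation uses neither a truncation nor an expansion. It holds for every bare coupling, axion mass, momentum and volume, and in the presence of an infinite-dimensional class of derivative self-interactions of both fields. The scheme-dependent constant $N$ is explicit, with $N<27$ in a simple scheme. Within this class of theories, no tuning of the bare action keeps the coupling nonzero as the cutoff is removed. This excludes fixed points with nonzero axion-photon coupling, as well as the exceptional UV-extendable trajectory that the truncated flow had left open.

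## I. Introduction

Light pseudoscalars with a two-photon coupling are predicted by the Peccei-Quinn mechanism [1] and by many other extensions of the standard model. The coupling has negative mass dimension, so perturbation theory fails at high energies. Whether the theory itself fails there is a nonperturbative question.

Eichhorn, Gies and Roscher [2] studied this question with the functional RG, keeping the two kinetic terms, the mass and the axion-photon vertex. Their generic trajectories end in a Landau-type singularity. From this they inferred $g_{\rm R}\lesssim N_{\rm R}/\Lambda$, with $N_{\rm R}\simeq 15$ for massless and $N_{\rm R}\simeq 31$ for heavy axions. Three issues remained. The singularity lies at large anomalous dimensions, where the truncation is uncontrolled. Momentum-dependent axion self-interactions were omitted and might change the conclusion. Finally, one exceptional trajectory avoids the singularity and violates the bound by an arbitrarily large factor.

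Later functional RG studies have added gravity without enlarging the axion-photon sector by higher-derivative operators [3,4]. In [4], the singularity is interpreted as a passage to imaginary coupling. The running of general axion effective theories [5] and their partial-wave unitarity limits [6] are known perturbatively. Benedetti, Casini and Magán [7] have argued nonperturbatively that an interacting electrodynamics without charges has no UV completion. Their argument rests on assumptions about a UV fixed point and gives no bound at finite cutoff. Lattice formulations of the topological coupling are available [8], but to our knowledge no bound on $g_{\rm R}$ has been derived from them.

In the present work, we prove such a bound for the full functional integral. It is similar in spirit to Lüscher's bound on the renormalized charge of lattice QED [9]. The main new step is to show that short-wavelength photons generate an axion kinetic term at least of order $\bar g^2\Lambda^2$, however large the bare coupling $\bar g$ is. Two familiar devices enter this step: splitting white noise off a Gaussian field (see, e.g., [10]), and a shift of integration variables of Cramér-Rao or Mermin type [11]. The photon is controlled by the Gaussian domination method of [12].

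The paper proceeds as follows. Section II defines the regularized theory and Sect. III the renormalized couplings. The bounds are derived in Sect. IV and applied in Sect. V. Section VI summarizes the results and their limits. Two appendices contain the required properties of the lattice Chern-Simons term.

## II. Axion electrodynamics on the lattice

The Euclidean continuum Lagrangian is

$$
\mathcal L=\tfrac14F_{\mu\nu}F_{\mu\nu}+\tfrac12(\partial_\mu a)^2+\tfrac12\bar m^2a^2+\tfrac i4\bar g\,aF_{\mu\nu}\widetilde F_{\mu\nu},\tag{1}
$$

with noncompact fields and $\bar g>0$. We divide a torus into $L^4$ hypercubic *cells* of side $s$, with $L\ge4$ even, and define the cutoff as $\Lambda=\pi/s$. Until Sect. IV C we set $s=1$ and place the cell corners at integer points.

The axion has one value $a_x$ per cell. Neighboring cells share a three-dimensional *face* $f$, and $(\nabla a)_f$ is the difference of $a$ across it. The operator $\nabla^T\nabla$ has eigenvalues $\hat p^2=\sum_\mu4\sin^2(p_\mu/2)$.

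The photon lives on a finer lattice of spacing $1/\ell$, with $\ell\ge4$ even. (For an earlier use of two lattice spacings, see [13].) Each fine link carries a real line integral of $A$, and each fine plaquette $\square$ carries the flux $F_\square=(dA)_\square$. The cell centers are fine sites and form a coarse lattice. The flux through a coarse plaquette $P$ is $\Phi_P=\sum_{\square\subset P}F_\square$.

We identify link fields with their Whitney interpolations [14]. Within each fine hypercube, $A_\mu$ is constant in $x_\mu$ and multilinear in the other coordinates. This interpolation commutes with $d$ and with lattice reflections. Its restriction to a face depends only on the links in that face, so Stokes' theorem holds cell by cell. The topological charge of a cell is

$$
Q_x=\tfrac12\int_xF\wedge F=\sum_{c\subset x}\left(F^c_{12}F^c_{34}+F^c_{13}F^c_{42}+F^c_{14}F^c_{23}\right),\tag{2}
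$$

where $F^c_{\mu\nu}$ is the mean of the four $\mu\nu$ plaquettes of the fine hypercube $c$.

We consider the bare actions

$$
\begin{aligned}
S={}&\frac{1-\gamma}{2}\sum_\square F_\square^2+\sum_P\Big[\frac\gamma2\Phi_P^2+W(\Phi_P)\Big]\\
&+\sum_f\Big[\frac12(\nabla a)_f^2+U\big((\nabla a)_f\big)\Big]+\sum_x\Big[\frac{\bar m^2}{2}a_x^2+i\bar g\,a_xQ_x\Big],
\end{aligned}\tag{3}
$$

with $0<\gamma<1$. The parameter $\gamma$ distributes the Maxwell term over the two plaquette sizes. For $U=W=0$, Eq. (3) has the classical continuum limit (1) for every $(\ell,\gamma)$. This pair labels the regularization scheme.

The functions $U$ and $W$ are optional self-interactions. We require them to be real, with

$$
e^{-U(y)}=\int d\nu_U(q)\,e^{-iqy},\qquad e^{-W(y)}=\int d\nu_W(q)\,e^{-iqy}\tag{4}
$$

for symmetric probability measures $\nu_U,\nu_W$. This is the usual reflection-positivity condition on such couplings. An example is $c\ln(1+y^2/y_0^2)$ with $c\ge0$, which supplies $(\partial a)^4$ or $F^4$ terms of any strength.

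## III. Quantization and renormalized couplings

We integrate over all $a$ and all exact field strengths $F=dA$, so no gauge fixing is needed. With real sources $j_x$ and $h_P$, the generating functional is

$$
\mathcal Z(j,h)=\int da\,dF\;e^{-S-i(j,a)-\gamma(h,\Phi)-\frac\gamma2\|h\|^2}.\tag{5}
$$

Thus $h$ replaces $\Phi_P^2$ by $(\Phi_P+h_P)^2$ in Eq. (3). For $\bar m>0$ the integral converges absolutely.

After inserting Eq. (4) for $U$, the axion integral is Gaussian. Let $C=(\bar m^2+\nabla^T\nabla)^{-1}$ and $\|y\|_C^2=(y,Cy)$. Up to a positive constant,

$$
\mathcal Z(j,h)=\mathbb E\Big[e^{-\sum_PW(\Phi_P)-\gamma(h,\Phi)-\frac\gamma2\|h\|^2}\;e^{-\frac12\|j+\bar gQ+\nabla^Tq\|_C^2}\Big].\tag{6}
$$

Here $\mathbb E$ averages over independent $q_f$ with law $\nu_U$ and over the free photon, whose weight is

$$
e^{-\frac12\|F\|_*^2},\qquad \|F\|_*^2=(1-\gamma)\sum_\square F_\square^2+\gamma\sum_P\Phi_P^2 .\tag{7}
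$$

Hence $\mathcal Z$ is strictly positive, although $S$ is complex. By dominated convergence, $\mathcal Z(j,0)$ and $\mathcal Z(0,h)$ are continuous and tend to zero at infinity.

The non-renormalization property observed in [2] is exact in this setting. Add a constant background, $F=\bar F+dA$. Stokes' theorem gives $\sum_xQ_x=\frac12\int\bar F\wedge\bar F$. The mean value $a_0$ of the axion therefore enters the action only through

$$
L^4\Big[\tfrac12\bar m^2a_0^2+\tfrac i4\bar g\,a_0\bar F_{\mu\nu}\widetilde{\bar F}_{\mu\nu}\Big].\tag{8}
$$

Integrating out all other modes leaves this expression unchanged. The mass term and the vertex for constant fields thus keep their bare values. Since $a_0$ factorizes, the correlators of the other modes are continuous at $\bar m=0$, and all bounds below extend to massless axions. From now on $\bar F=0$.

We define the wave function renormalizations by the exact propagators. For $p\neq0$, using unitary Fourier transforms on the coarse lattice,

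$$
G(p)\equiv\langle\hat a(p)\hat a(-p)\rangle=\frac1{\bar m^2+Z_a(p)\hat p^2},\qquad
\sum_{\mu<\nu}\big\langle|\hat\Phi_{\mu\nu}(p)|^2\big\rangle=\frac3{Z_F(p)}.\tag{9}
$$

The second definition corresponds to a transverse propagator $1/(Z_F\hat p^2)$. If $G(p)=0$ we set $Z_a(p)=\infty$. As in [2], the renormalized parameters are

$$
g_{\rm R}^2(p)=\frac{\bar g^2}{Z_F(p)^2Z_a(p)},\qquad m_{\rm R}^2(p)=\frac{\bar m^2}{Z_a(p)}.\tag{10}
$$

The momentum serves as the RG scale, and the dimensionless running coupling is $|p|\,g_{\rm R}(p)$. Infrared values are obtained by taking $L\to\infty$ and then $p\to0$. Our estimates are uniform in $L$ and $p$, so they hold for every limit point.

## IV. Bounds on the RG flow

### A. Axion wave function renormalization

Let us first isolate a set of short-wavelength photon modes. Call a fine link a *face link* if exactly one of its three transverse coordinates is an integer. Such a link lies in exactly one face and is not contained in the boundary of that face. Let $\zeta$ be a link field supported on face links.

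The links bounding a coarse plaquette have half-integer transverse coordinates, so $\zeta$ does not contribute to $\Phi$. Moreover, $d^Td+dd^T$ is the lattice Laplacian, whose eigenvalues are at most 16 in units of the fine lattice. Therefore

$$
\|\sigma\,d\zeta\|_*^2\le\|\zeta\|^2,\qquad \sigma^2=\frac1{16(1-\gamma)}.\tag{11}
$$

The map $J\zeta=\sigma\,d\zeta$ is thus a contraction into the space of field strengths with norm $\|\cdot\|_*$, and $1-JJ^*$ is a valid covariance. The free photon field splits as

$$
F=F'+\sigma\,d\zeta,\tag{12}
$$

where $F'$ is Gaussian with covariance $1-JJ^*$ and the components of $\zeta$ are standard Gaussians, independent of each other and of $F'$. The interaction $W$ depends only on $F'$.

Writing $\xi=\sigma\zeta$ and orienting the faces suitably, Stokes' theorem gives

$$
Q(F)=Q(F')+\nabla^TK,\qquad K_f=\int_f\Big(\tfrac12\,\xi\wedge d\xi+\xi\wedge F'\Big).\tag{13}
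$$

The Chern-Simons term $K_f$ involves only the variables $\zeta_f$ of its own face:

$$
K_f=\tfrac12\sigma^2(\zeta_f,M\zeta_f)+(\beta_f,\zeta_f).\tag{14}
$$

Here $M$ is a fixed symmetric matrix and $\beta_f$ is linear in $F'$. For given $F'$, the $K_f$ are independent.

At strong coupling we have no control over the interacting distribution of $\beta_f$. Two facts, proved in the appendices, make such control unnecessary.

(i) For every $\beta_f$, the variable $K_f$ has the law of a sum $K_f^0+R_f$ of independent variables, where $K_f^0$ is distributed as $K_f$ at $\beta_f=0$.

(ii) The probability density $\varrho$ of $K^0_f$ is positive and twice continuously differentiable, and it obeys

$$
(\ln\varrho)''\ge-\frac1\kappa,\qquad \kappa=\sigma^4c_\ell,\tag{15}
$$

$$
c_\ell=\frac38(\ell-1)^2(\ell-2)-9\cos^2\frac\pi\ell\,\cos^4\frac\pi{2\ell}>0 .\tag{16}
$$

By (i), Eq. (6) becomes a positive superposition of translates of a single function,

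$$
\mathcal Z(j,0)=\mathbb E\Big[e^{-\sum_PW(\Phi_P)}\rho(z+j)\Big],\qquad z=\bar gQ(F')+\nabla^T(q+\bar gR),\tag{17}
$$

where $\mathbb E$ now averages over $F'$, $R$ and $q$, and

$$
\rho(y)=\int\prod_fdK_f\,\varrho(K_f)\;e^{-\frac12\|y+\bar g\nabla^TK\|_C^2}.\tag{18}
$$

Define

$$
G_0=\big(C^{-1}+\kappa\bar g^2\nabla^T\nabla\big)^{-1},\qquad u=G_0j,\tag{19}
$$

so that $j=C^{-1}u+\bar g\nabla^T(\kappa\bar g\nabla u)$. Absorbing the second term by a shift of $K$, we find for real $t$

$$
\rho(z+tj)=\int\prod_fdK_f\,\varrho\big(K_f-t\kappa\bar g(\nabla u)_f\big)\;e^{-\frac12\|z+\bar g\nabla^TK+tC^{-1}u\|_C^2}.\tag{20}
$$

By (ii), the second $t$ derivative of the logarithm of the integrand is at least

$$
-\kappa\bar g^2\|\nabla u\|^2-(u,C^{-1}u)=-(j,G_0j),\tag{21}
$$

for all $K$ and $z$. After multiplication by $e^{t^2(j,G_0j)/2}$, the integrand is therefore log-convex in $t$. Positive superpositions preserve log-convexity, by Hölder's inequality. It follows that

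$$
\ln\mathcal Z(tj,0)+\tfrac12t^2(j,G_0j)
$$

is convex. Its second derivative at $t=0$ bounds the connected two-point function:

$$
\langle(j,a)^2\rangle_{\rm c}\le\Big(j,\big[\bar m^2+(1+\kappa\bar g^2)\nabla^T\nabla\big]^{-1}j\Big).\tag{22}
$$

Reflection positivity was not used here, and Eq. (22) also holds at $\gamma=0$.

### B. Photon wave function renormalization

A large $Z_a$ could still be compensated in Eq. (10) by $Z_F\to0$. We must also rule out a negative axion propagator. Both possibilities are excluded by the inequalities

$$
\mathcal Z(0,h)\le\mathcal Z(0,0),\qquad \mathcal Z(j,0)\le\mathcal Z(0,0).\tag{23}
$$

We follow the method of [12], giving the details because the action is complex.

Add $\frac\epsilon2\|A\|^2$ to $S$ and integrate over all link variables. The component of $A$ in $\ker d$ factorizes, and ratios of partition functions converge to the original ones as $\epsilon\to0$. Positivity and decay of $\mathcal Z$ are unaffected. It thus suffices to prove Eq. (23) for $\epsilon>0$.

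Let $\vartheta$ be the reflection in a pair of planes $x_\mu=n,\ n+L/2$, which cut the torus into two halves. It acts on $A$ by pullback and on the axion by $(\vartheta a)_x=a_{\vartheta x}$. Since it reverses orientation, $Q_{\vartheta x}(\vartheta A)=-Q_x(A)$. All real terms of $S$ are invariant. Hence $\vartheta$ maps the Boltzmann factor of one half to the complex conjugate of that of the other.

For the first inequality, take $n$ integer. No cell and no fine plaquette is cut. The fine links and plaquettes within the planes contribute a positive weight. Only two kinds of terms connect the halves:

- Axion links contribute functions of $a_x-(\vartheta a)_x$.
- Bisected coarse plaquettes contribute functions of $\Phi_P=X_P(A)-X_P(\vartheta A)$, where $X_P$ is the flux through one half of $P$.

By Eq. (4) and the Fourier representation of a Gaussian, each connecting factor is a positive superposition of terms $e^{iqX}\,\overline{e^{iqX\circ\vartheta}}$, with $X=a_x$ or $X_P$. A source on a bisected plaquette only multiplies these terms by a phase. Consequently,

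$$
\mathcal Z(0,h)=\int d\mu(\omega)\,e^{i\alpha(\omega)}I_+(\omega)\,\overline{I_-(\omega)}.\tag{24}
$$

Here $\omega$ collects the in-plane fields and the Fourier variables, $\mu$ is a positive measure independent of $h$, and $\alpha$ is real. The integrals $I_\pm$ over the two halves depend only on the sources in their own half. The Cauchy-Schwarz inequality gives

$$
\mathcal Z(0,h)^2\le\int d\mu\,|I_+|^2\int d\mu\,|I_-|^2=\mathcal Z(0,h^+)\,\mathcal Z(0,h^-).\tag{25}
$$

The source $h^\pm$ equals $h$ in the half $\pm$, equals its mirror image in the other half, and vanishes on bisected plaquettes.

The function $\mathcal Z(0,h)$ attains its maximum. Choose a maximizer with the fewest nonzero components, and suppose that some $h_P\neq0$. Apply Eq. (25) to planes bisecting $P$. Both $h^+$ and $h^-$ must then be maximizers. Together they have fewer than twice as many nonzero components as $h$, so one of them has fewer than $h$. This is a contradiction, and $h=0$ is a maximizer.

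For the second inequality, take $n$ half-integer. The planes now pass through cell centers, and they are lattice planes of the fine lattice because $\ell$ is even. No link or plaquette of either lattice is bisected. Include the axion variables of the bisected cells in $\omega$. By Eq. (2), the term $i\bar ga_xQ_x$ of such a cell is a sum of two pieces, one for each half, which $\vartheta$ maps to each other's complex conjugate. The in-plane weight is positive except for the phases $e^{-ij_xa_x}$. Equations (24) and (25) therefore hold for $\mathcal Z(j,0)$, with $j^\pm$ odd under $\vartheta$ and zero on the planes. The same maximization argument completes the proof of Eq. (23).

Expanding Eq. (23) in the sources yields $\langle\Phi\rangle=\langle a\rangle=0$ and

$$
\langle(h,\Phi)^2\rangle\le\frac{\|h\|^2}{\gamma},\qquad \langle(j,a)^2\rangle\ge0 .\tag{26}
$$

The field $\Phi$ is the curl of a coarse link field, so $\hat\Phi(p)$ lies in a three-dimensional subspace. The trace of its covariance is then at most $3/\gamma$, which means $Z_F(p)\ge\gamma$.

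### C. Renormalized coupling

Combining Eqs. (22) and (26) and restoring $s=\pi/\Lambda$, we have

$$
Z_a(p)\ge1+\frac{\kappa}{\pi^2}\,\bar g^2\Lambda^2,\qquad Z_F(p)\ge\gamma .\tag{27}
$$

Inserting this into Eq. (10) gives our main result. For every $\bar g>0$ and $\bar m\ge0$, all $U,W$ satisfying Eq. (4), every even $L\ge4$ and every lattice momentum $p\neq0$,

$$
\boxed{\;\frac1{g_{\rm R}^2(p)}\ge\frac{\gamma^2}{\bar g^2}+\frac{\Lambda^2}{N^2},\qquad N=\frac{16\pi}{\sqrt{c_\ell}}\,\frac{1-\gamma}{\gamma}.\;}\tag{28}
$$

In particular,

$$
0\le g_{\rm R}(p)<\frac N\Lambda,\qquad m_{\rm R}^2(p)\le\frac{\bar m^2}{1+\kappa\bar g^2\Lambda^2/\pi^2}.\tag{29}
$$

For $\ell=4$ and $\gamma=\frac12$, we have $c_4=(81-18\sqrt2)/16$ and $N<27$.

For comparison, the heavy-axion solution of the truncated flow [2] can be written as $g_{\rm R}^{-2}(0)=\bar g^{-2}+\Lambda^2/[6(4\pi)^2]$. Equation (28) shows that a relation of this form survives as an inequality in the full theory, at all couplings and masses. The constants belong to different schemes, so their numerical closeness has no significance.

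Now consider any sequence of actions (3) with $\Lambda\to\infty$ and $\gamma$ bounded away from zero. The quantities $\bar g$, $\bar m$, $U$, $W$, $\ell$ and $L$ may depend on $\Lambda$ in any way. Since $c_\ell\ge\ell^2/5$ (Appendix B),

$$
g_{\rm R}(p)<\frac{1-\gamma}{\gamma}\,\frac{113}{\ell\Lambda}\longrightarrow0,\tag{30}
$$

uniformly in $p$. It even suffices to remove the photon cutoff $\ell\Lambda$ alone. Three consequences follow.

First, the dimensionless coupling is smaller than $N|p|/\Lambda$. A fixed point or limit cycle with nonzero axion-photon coupling would keep it away from zero for arbitrarily small $|p|/\Lambda$. Neither can be reached from these actions.

Second, the exceptional trajectory of [2] has a fixed nonzero infrared coupling and extends to arbitrarily high scales. Equation (30) excludes such a trajectory from the present theory space. It is essential here that we made no assumption about the UV limit, because this trajectory is not governed by a fixed point.

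Third, $g_{\rm R}^2(p)$ is finite and nonnegative at all momenta. In these flat-space models, a real bare coupling never turns into an imaginary renormalized one.

## V. Phenomenological implications

### A. QCD axion

For the QCD axion, the effective theory applies below $\Lambda\sim1$ GeV. Couplings $g_{\rm R}\lesssim10^{-9}\,{\rm GeV}^{-1}$ lie far below the bound (29). The coupling-to-mass ratio, which defines the axion band, is independent of $Z_a$:

$$
\frac{g_{\rm R}}{m_{\rm R}}=\frac1{Z_F}\frac{\bar g}{\bar m}\le\frac1\gamma\,\frac{\bar g}{\bar m}.\tag{31}
$$

Axion-photon fluctuations thus cannot enhance this ratio by more than a fixed scheme factor at any coupling strength.

### B. Axion-like particles

For a general axion-like particle, a measured coupling limits the cutoff to $\Lambda<N/g_{\rm R}$. For example, $g_{\rm R}=10^{-3}\,{\rm GeV}^{-1}$ requires $\Lambda<27$ TeV in the scheme $(\ell,\gamma)=(4,\frac12)$.

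Partial-wave limits [6] also scale as $1/g_{\rm R}$. They locate the breakdown of perturbation theory and leave open that the same fields continue into a strongly coupled regime. For the actions (3), Eq. (29) removes that possibility: no choice of bare parameters reproduces the measured coupling with a higher cutoff.

## VI. Conclusions

We have established the triviality bound on the axion-photon coupling without truncating the quantum theory. Photon modes near the cutoff give the axion a stiffness $Z_a/\bar g^2\ge\kappa\Lambda^2/\pi^2$, whatever the other modes do. Reflection positivity prevents the photon kinetic term from compensating for it. For the actions (3), this resolves the three issues left by the truncated flow. The bound holds at arbitrarily strong coupling, it survives the derivative self-interactions (4), and it admits no exceptional trajectory.

The result has definite limits. It concerns the coupling (10), built from the constant-field vertex and the exact propagators. We have not shown that all correlation functions become Gaussian, as is known for $\phi^4$ theory [15]. The constant $N$ is neither universal nor optimized. The proof uses $\ell\ge4$ and $\gamma>0$, so it does not cover every regularization, in particular not a single common lattice for both fields. Theories with charged matter, monopoles, axion strings or gravity lie outside the class considered here.

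## Appendix A: Distribution of the Chern-Simons term

To prove (i), diagonalize $\sigma^2M$. Equation (14) becomes a sum of independent terms $\frac12\lambda x^2+\beta x$, with $x$ a standard Gaussian. Each has the characteristic function

$$
(1-i\lambda t)^{-1/2}\exp\Big[-\frac{\beta^2t^2}{2(1-i\lambda t)}\Big].\tag{A1}
$$

The first factor is the characteristic function at $\beta=0$. For $\lambda=0$, the second factor is that of a Gaussian. For $\lambda\ne0$, it equals

$$
\exp\Big[\frac{\beta^2}{2\lambda^2}\Big(\frac1{1-i\lambda t}-1-i\lambda t\Big)\Big].\tag{A2}
$$

Since $(1-i\lambda t)^{-1}$ is the characteristic function of $\lambda$ times an exponential variable, (A2) is that of a centered compound Poisson variable. The product of the second factors is therefore a characteristic function. It defines $R_f$ and proves (i).

To prove (ii), note that a reflection of the face acts orthogonally on $\zeta_f$ and reverses the sign of $\int_f\xi\wedge d\xi$. The nonzero eigenvalues of $\sigma^2M$ thus come in pairs $\pm\lambda_1,\dots,\pm\lambda_n$. Let $\lambda_*$ be the largest. Appendix B shows that

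$$
\sum_k\lambda_k^2-3\lambda_*^2=\sigma^4\Big(\tfrac12{\rm tr}\,M^2-3\|M\|^2\Big)\ge\kappa>0,\tag{A3}
$$

which implies $n\ge4$.

Rotating each pair of eigendirections by $\pi/4$ gives $K^0=\sum_k\lambda_kv_kw_k$, with independent standard Gaussians $v_k,w_k$. For fixed $w$, this is Gaussian with variance $V=\sum_k\lambda_k^2w_k^2$. Hence

$$
\varrho(K)=\mathbb E\big[(2\pi V)^{-1/2}e^{-K^2/2V}\big].\tag{A4}
$$

Because $n\ge4$, $\mathbb E\,V^{-3/2}$ is finite, and $\varrho$ is twice continuously differentiable. We have $-(\ln\varrho)'=K\,r(K)$, where $r(K)$ is the mean of $1/V$ under the normalized weight in Eq. (A4). For $K\neq0$, $r'(K)$ equals $-K$ times the variance of $1/V$ under that weight. Thus $Kr'\le0$, and

$$
-(\ln\varrho)''=r+Kr'\le r(0)=\frac{\mathbb E\,V^{-3/2}}{\mathbb E\,V^{-1/2}}=\frac{\int t^2\phi\,dt}{\int\phi\,dt},\tag{A5}
$$

with

$$
\phi(t)=\mathbb E\,e^{-t^2V/2}=\prod_k(1+\lambda_k^2t^2)^{-1/2}.
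$$

Since $\lambda_k\le\lambda_*$,

$$
-t(1+\lambda_*^2t^2)\,\phi'=t^2\phi\sum_k\lambda_k^2\,\frac{1+\lambda_*^2t^2}{1+\lambda_k^2t^2}\ge t^2\phi\sum_k\lambda_k^2.\tag{A6}
$$

We integrate over the real line by parts. The boundary terms vanish because $\phi=O(t^{-4})$, and we obtain

$$
\int\phi\,dt\ge\Big(\sum_k\lambda_k^2-3\lambda_*^2\Big)\int t^2\phi\,dt.\tag{A7}
$$

Together with Eq. (A3), this gives $r(0)\le1/\kappa$ and proves Eq. (15).

## Appendix B: The Chern-Simons matrix of a face

The integral $(\zeta,M\zeta)=\int_f\zeta\wedge d\zeta$ is metric independent, so we may take $f=[0,\ell]^3$ with unit fine spacing. The component $\zeta_i$ is piecewise constant in $x_i$. In each of the other two directions it is a combination of the hat functions $H_1,\dots,H_{\ell-1}$ centered at the interior sites.

Only two one-dimensional integrals occur:

$$
B_{ve}=\int_{e-1}^eH_v\,dx=\tfrac12(\delta_{e,v}+\delta_{e,v+1}),\qquad
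D_{vv'}=\int_0^\ell H_vH_{v'}'\,dx=\tfrac12(\delta_{v',v+1}-\delta_{v',v-1}),\tag{B1}
$$

with $1\le v,v'\le\ell-1$ and $1\le e\le\ell$. If $B_i$ and $D_i$ act on the $i$th coordinate, then

$$
(\zeta,M\zeta)=\sum_{ijk}\epsilon_{ijk}\,(B_i\zeta_i,\,D_jB_k\zeta_k).\tag{B2}
$$

The matrix defined by this expression is symmetric, since $D^T=-D$. Each of its six nonzero blocks is, up to sign and ordering, $B^T\otimes D\otimes B$. With ${\rm tr}\,B^TB=(\ell-1)/2$ and ${\rm tr}\,D^TD=(\ell-2)/2$, we find

$$
\tfrac12{\rm tr}\,M^2=\tfrac38(\ell-1)^2(\ell-2).\tag{B3}
$$

The tridiagonal matrices $BB^T$ and $D$ have eigenvalues $\cos^2(k\pi/2\ell)$ and $i\cos(k\pi/\ell)$, respectively, with $1\le k\le\ell-1$. The $D_j$ commute. In a joint eigenbasis, $\epsilon_{ijk}D_j$ acts as $i$ times the cross product with a real vector of length at most $\sqrt3\cos(\pi/\ell)$. Therefore

$$
\|M\|\le\sqrt3\,\cos\frac\pi\ell\,\cos^2\frac\pi{2\ell}.\tag{B4}
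$$

Equations (B3) and (B4) give $\frac12{\rm tr}\,M^2-3\|M\|^2\ge c_\ell$, as used in Eq. (A3).

Finally, $c_4=(81-18\sqrt2)/16>16/5$, and for $\ell\ge6$ we have $c_\ell\ge\frac32(\ell-1)^2-9\ge\frac34\ell^2$. Hence $c_\ell\ge\ell^2/5$ for all even $\ell\ge4$.
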